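\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\QQb}{\overline{\mathbb Q}}
\newcommand{\rat}{\dashrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\title{Infinitely many arithmetic degrees from a recurrence for gcds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lesieutre and Satriano showed that a quadratic birational map of $\PP^4$ has infinitely many arithmetic degrees, disproving a conjecture of Kawaguchi and Silverman. We give an elementary, self-contained proof. Along suitable orbits, the logarithmic greatest common divisor of two coordinates satisfies a linear recurrence up to bounded error, and the arithmetic degree can be read off from its generating function.
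\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\QQb$, with a Weil height $h$ attached to an ample divisor, and let $f\colon X\rat X$ be dominant. Write $X_f(\QQb)$ for the set of algebraic points whose forward orbit never meets the indeterminacy locus of $f$. Following Silverman \cite{Sil14}, the \emph{arithmetic degree} of such a point $P$ is
\[
\alpha_f(P)=\lim_{k\to\infty}\max\{1,h(f^k(P))\}^{1/k},
\]
provided that the limit exists. The choice of $h$ does not matter \cite[Proposition 12]{KS16}, and on projective space we use the absolute logarithmic height. Kawaguchi and Silverman proposed the following.

\begin{conjecture}[{\cite[Conjecture 6(a)--(c)]{KS16}}]
The function $\alpha_f$ is defined on all of $X_f(\QQb)$ and takes finitely many values, each an algebraic integer.
\end{conjecture}

Lesieutre and Satriano \cite{LS20} showed that finiteness fails. The purpose of this note is to give a simpler proof of their theorem.

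\begin{theorem}[Lesieutre--Satriano]\label{thm:main}
Let $X=\PP^4$ and
\[
f([X;Y;Z;A;B])=[XY+AX;\,YZ+BX;\,XZ;\,AX;\,BX].
\]
For each $n\geq8$ there is a point $P_n\in X_f(\QQb)$ such that $\alpha_f(P_n)$ exists and equals the unique real root $\delta_n>1$ of $x^n(x^3-x-1)+x^3+x^2-1$. The numbers $\delta_n$ are pairwise distinct.
\end{theorem}

On the chart $Z=1$, the map $f$ fixes the last two coordinates $(a,b)$ and acts on the first two by
\[
F(x,y)=(y+a,\;y/x+b).
\]
As in \cite{LS20}, we work with parameters for which the $F$-orbit of $(a,b)$ lands on the origin. Bedford--Kim \cite{BK06,BK09} and McMullen \cite{McM07} found such parameters, showed that $F$ then lifts to an automorphism of a blow-up of the plane, and computed its dynamical degree. The proof in \cite{LS20} starts from these results. It produces a Zariski dense orbit using Zhang's finiteness theorem for periodic curves, and identifies the arithmetic degree using birational invariance and the theory of canonical heights for surface automorphisms \cite{Kaw08,KS14}. These steps can now be replaced by a general theorem of Matsuzawa and Wang on cohomologically hyperbolic maps \cite{MW24}, whose proof uses bigness estimates for divisors and Xie's adelic topology.

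Our argument uses none of these theorems, and involves no blow-ups, dynamical degrees or Zariski density. Three elementary properties of the logarithmic gcd show that its values along an $F$-orbit satisfy a linear recurrence up to bounded error. For a suitable starting point, their generating function has a single pole in the unit disc. This gives the existence and the value of $\alpha_f$ together. Beyond first properties of heights, we need only the theorems of Rouch\'e and Hurwitz.

Several ingredients are borrowed. The parameters and the invariant cubic in Proposition~\ref{prop:parameters} are those of Bedford--Kim and McMullen (see \cite[\S\S2--3]{BK09} and \cite[\S7]{McM07}), written so that they can be checked by hand. The count of zeros there is Salem's argument \cite{Sal45}. For the gcd as a height, see Silverman \cite{Sil05}. Our recurrence is an arithmetic counterpart of Halburd's method of computing degrees from singularity patterns \cite{Hal17}; such patterns were applied to heights in \cite{AH}. Finally, trapping an orbit in a residue class and starting from a point of large height on a curve are familiar devices; compare \cite{Ame11} and \cite[\S9]{MSS18}.

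\section{Proof of Theorem \ref{thm:main}}

We first record the properties of the gcd that we need. Let $K$ be a number field and $\TT=(K^\times)^2$. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual or $p$-adic absolute value of $\QQ$, and put $d_v=[K_v:\QQ_v]/[K:\QQ]$ and $\|(x,y)\|_v=\max(|x|_v,|y|_v)$. The height and the \emph{logarithmic gcd} of a nonzero $Q\in K^2$ are
\[
h(Q)=\sum_v d_v\log^+\|Q\|_v,\qquad g(Q)=\sum_v d_v\log^+\frac1{\|Q\|_v},
\]
where $\log^+=\max(\log,0)$. For $x\in K$ we write $h(x)=\sum_v d_v\log^+|x|_v$. Recall that a fixed translation of $K^2$, or a fixed M\"obius transformation of $K$, changes the height by a bounded amount.

The map $F$ is the bijection $\mu(x,y)=(y,y/x)$ of $\TT$, followed by translation by $(a,b)$.

\begin{lemma}\label{lem:gcd}
For $Q=(x,y)\in\TT$ we have:
\begin{enumerate}
\item\label{gcd:height} $h(Q)=g(Q)+h(y/x)$;
\item\label{gcd:split} $h(y)=g(Q)+g(\mu(Q))$;
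\item\label{gcd:move} $g(\mu(Q)-\mu(p))=g(Q-p)+O(1)$ for fixed $p\in\TT$, uniformly in $Q\neq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the product formula, $h(Q)-g(Q)=\sum_v d_v\log\|Q\|_v=h(y/x)$, which is (\ref{gcd:height}). For real $s,t$, with $t^+=\max(t,0)$, we have
\[
\min(s,t)^++\min(t,t-s)^+=t^+.
\]
Taking $s=-\log|x|_v$ and $t=-\log|y|_v$ and summing gives (\ref{gcd:split}), as $h(1/y)=h(y)$.

For (\ref{gcd:move}), write $p=(x',y')$, so that
\[
\mu(Q)-\mu(p)=\Bigl(y-y',\ \frac{x'(y-y')-y'(x-x')}{xx'}\Bigr).
\]
Thus $\mu$ is $v$-adically Lipschitz at $p$, and there is a constant $C_v$ with
\[
\min(1,\|\mu(Q)-\mu(p)\|_v)\leq C_v\min(1,\|Q-p\|_v)\qquad\text{for all }Q\in\TT.
\]
If $v$ is finite and $x',y'$ are units at $v$, we may take $C_v=1$, because $\|Q-p\|_v<1$ forces $|x|_v=1$. This covers all but finitely many $v$, so $g(\mu(Q)-\mu(p))\geq g(Q-p)-O(1)$. The same argument for $\mu^{-1}(x,y)=(x/y,x)$ gives the opposite inequality.
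\end{proof}

Say that $(a,b)\in K^2$ has \emph{length $n$} if the points $p_1=(a,b)$, $p_{j+1}=F(p_j)$ satisfy $p_1,\dots,p_{n-1}\in\TT$ and $p_n=(0,0)$. For such parameters the lemma yields a recurrence.

\begin{proposition}\label{prop:recurrence}
Suppose that $(a,b)$ has length $n$. Let $Q_k=(x_k,y_k)$, $k\geq0$, be an $F$-orbit contained in $\TT$, and put $g_k=g(Q_k)$. Write $\approx$ for equality up to an error bounded independently of $k$ and of the orbit. Then for all $k\geq0$:
\begin{enumerate}
\item\label{rec:shift} $g(Q_k-p_j)\approx g_{k+n-j}$ for $1\leq j\leq n$;
\item\label{rec:height} $h(y_k)\approx g_k+g_{k+n}$;
\item\label{rec:linear} $g_{k+n+3}-g_{k+n+1}-g_{k+n}+g_{k+3}+g_{k+2}-g_k\approx0$.
\end{enumerate}
\end{proposition}

\begin{proof}
No $Q_k$ equals a $p_j$, since the orbit avoids the origin. For $j<n$, Lemma~\ref{lem:gcd}(\ref{gcd:move}) gives $g(Q_k-p_j)\approx g(Q_{k+1}-p_{j+1})$, and applying this $n-j$ times proves (\ref{rec:shift}). In particular,
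\[
g(\mu(Q_k))=g(Q_{k+1}-p_1)\approx g_{k+n},
\]
so (\ref{rec:height}) follows from Lemma~\ref{lem:gcd}(\ref{gcd:split}).

The points $Q_{k+2}$ and $\mu(Q_{k+1})$ differ by $(a,b)$, so $h(Q_{k+2})\approx h(\mu(Q_{k+1}))$. The ratios $y/x$ at these points are $y_{k+3}-b$ and $1/x_{k+1}=1/(y_k+a)$. Applying Lemma~\ref{lem:gcd}(\ref{gcd:height}) to both points, we get
\[
g_{k+2}+h(y_{k+3})\approx g_{k+n+1}+h(y_k).
\]
Substituting (\ref{rec:height}) on each side gives (\ref{rec:linear}).
\end{proof}

The polynomial attached to this recurrence is
\[
\chi_n(z)=1-z^2-z^3+z^n(1+z-z^3).
\]
Next we locate its zeros and write down parameters of length $n$.

\begin{proposition}\label{prop:parameters}
Let $n\geq8$.
\begin{enumerate}
\item\label{par:root} Counted with multiplicity, $\chi_n$ has exactly one zero $\zeta$ in the disc $|z|<1$, and $0<\zeta<1$.
\item\label{par:orbit} Let $K=\QQ(\zeta)$ and
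\[
u=\frac{\zeta^3}{1+\zeta},\qquad w=\frac{\zeta}{(1+\zeta)^2},\qquad a=u-w,\qquad b=w-\frac wu,
\]
so that $F$ fixes $(u,w)$. Then $(a,b)$ has length $n$, and none of $p_1,\dots,p_n$ lies on the line $y=w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\chi_n(0)=1$, $\chi_n(1)=0$ and $\chi_n'(1)=n-7>0$, there is a zero $\zeta\in(0,1)$. The cubic $1-z^2-z^3$ has just one real zero, which lies in $(0,1)$. Its three zeros have product $1$, so the two conjugate ones lie outside the closed unit disc. On $|z|=1$ we have $|1+z-z^3|=|1-z^2-z^3|$. By Rouch\'e's theorem, $1-z^2-z^3+sz^n(1+z-z^3)$ has exactly one zero in $|z|<1$ whenever $0<s<1$. Letting $s\to1$, Hurwitz's theorem shows that $\chi_n$ has at most one. This proves (\ref{par:root}).

For (\ref{par:orbit}), put $q=\zeta^3+\zeta^2-1$ and $r=1+\zeta-\zeta^3$. The equation $\chi_n(\zeta)=0$ says that $q=\zeta^nr$, so $q>0$. Set
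\[
\kappa=(1-\zeta^2)(1-\zeta^3),\qquad \varphi(t)=\frac{-\zeta\kappa}{(1+\zeta)(t-\zeta)(t-\zeta^2)}.
\]
We have the partial fraction identities
\begin{alignat*}{2}
\xi(t)&:=u\,\frac{(t-1)(t-q)}{(t-\zeta^2)(t-\zeta^3)}&&=u+\varphi(t/\zeta),\\
\eta(t)&:=w\,\frac{(t-r)(t-q)}{(t-\zeta)(t-\zeta^2)}&&=w+\varphi(t),\\
\frac{\eta(t)}{\xi(t)}&\phantom{:}=\frac wu\,\frac{(t-\zeta^3)(t-r)}{(t-1)(t-\zeta)}&&=\frac wu+\varphi(\zeta t).
\end{alignat*}
Indeed, in each quotient of monic quadratics the zeros and the poles have the same sum, so numerator minus denominator is constant. Evaluating at $t=1$, $r$, $\zeta^3$ respectively, the constants are $-\kappa$, $-(1+\zeta)\kappa$, $-\zeta\kappa$, as required. By these identities, $\gamma=(\xi,\eta)$ satisfies
\[
F(\gamma(t))=(u+\varphi(t),\,w+\varphi(\zeta t))=\gamma(\zeta t)\qquad\text{for }t\notin\{1,\zeta,\zeta^2,\zeta^3,q\}.
\]

Now $\zeta r-1=(1-\zeta)q>0$ and $1-\zeta^2r=\kappa>0$. Hence $\zeta^{-1}<r<\zeta^{-2}$, and none of the distinct numbers $r,\zeta r,\dots,\zeta^nr=q$ is an integral power of $\zeta$. It follows that $\gamma(r)=(\xi(r),0)$ with $\xi(r)\neq0$, a point which $F$ sends to $(a,b)$. Therefore $p_j=\gamma(\zeta^jr)$ for $1\leq j\leq n$. The factored forms of $\xi$ and $\eta$ show that $p_j\in\TT$ for $j<n$ and that $p_n=\gamma(q)=(0,0)$. Since $\varphi$ has no finite zero, no $p_j$ lies on $y=w$.
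\end{proof}

It remains to choose a starting point and solve the recurrence.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n\geq8$, and take $\zeta,K,u,w,a,b$ from Proposition~\ref{prop:parameters}. The polynomial in the theorem is $x^{n+3}\chi_n(1/x)$, so its only real root greater than $1$ is $\delta_n=1/\zeta$. The relation $\zeta^n=(\zeta^3+\zeta^2-1)/(1+\zeta-\zeta^3)$ recovers $n$ from $\zeta$, so the $\delta_n$ are distinct.

Choose a prime $\mathfrak p$ of $K$ at which $u$ and $w$ are units, and let $\ell$ be the rational prime below it. For a positive integer $m$, consider
\[
Q_0=(u+m\ell,\,w).
\]
As $F$ fixes $(u,w)$, induction gives $Q_k=F^k(Q_0)\equiv(u,w)\pmod{\mathfrak p}$ for all $k$. So the orbit is defined and stays in $\TT$, and Proposition~\ref{prop:recurrence} applies with errors independent of $m$. Put $\tau=h(u+m\ell)$, which tends to infinity with $m$.

We compute the initial terms of the recurrence. If $b_j$ is the second coordinate of $p_j$, then $b_j\neq w$, and so $0\leq g(Q_0-p_j)\leq h(1/(w-b_j))$. Proposition~\ref{prop:recurrence}(\ref{rec:shift}) therefore gives $g_0\approx\dots\approx g_{n-1}\approx0$. Moreover $y_0=w$, $y_1=w/x_0+b$ and $y_2=y_1/u+b$, so $h(y_0)\approx0$ and $h(y_1)\approx h(y_2)\approx\tau$. By Proposition~\ref{prop:recurrence}(\ref{rec:height}),
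\[
g_0\approx\dots\approx g_n\approx0,\qquad g_{n+1}\approx g_{n+2}\approx\tau.
\]

Let $G(z)=\sum_{k\geq0}g_kz^k$. These estimates give the coefficients of $\chi_nG$ up to degree $n+2$, while the coefficient of $z^{k+n+3}$ is the left side of Proposition~\ref{prop:recurrence}(\ref{rec:linear}). Hence, as formal power series,
\[
\chi_n(z)G(z)=\tau z^{n+1}(1+z)+E(z),
\]
where the coefficients of $E$ are bounded in absolute value by a constant $C$ independent of $m$. In particular, $E$ is holomorphic on $|z|<1$ and $|E(\zeta)|\leq C/(1-\zeta)$.

Fix $m$ so large that $\tau\zeta^{n+1}>C/(1-\zeta)$. The right side is then nonzero at $\zeta$. By Proposition~\ref{prop:parameters}(\ref{par:root}), $G$ is the Taylor series of a meromorphic function on $|z|<1$ whose only pole is a simple one at $\zeta$. So for some $c\neq0$, the series $G(z)-c/(1-\delta_nz)$ has radius of convergence at least $1$. Thus $g_k\sim c\,\delta_n^k$, and $c>0$ because $g_k\geq0$. By Proposition~\ref{prop:recurrence}(\ref{rec:height}),
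\[
h(y_k)\sim c\,(1+\delta_n^n)\,\delta_n^k\qquad(k\to\infty).
\]

Finally, let $P_n=[u+m\ell;w;1;a;b]$. The map $f$ is regular where $XZ\neq0$, and no $x_k$ vanishes. So $P_n\in X_f(\QQb)$ and $f^k(P_n)=[x_k;y_k;1;a;b]$. Since $x_k=y_{k-1}+a$ for $k\geq1$, we have
\[
h(y_k)\leq h(f^k(P_n))\leq h(y_k)+h(y_{k-1})+O(1).
\]
Taking $k$-th roots shows that $\alpha_f(P_n)$ exists and equals $\delta_n$.
\end{proof}

\begin{remark}
The proof also shows that $P_n$ can be taken over $\QQ(\delta_n)$, with $h(f^k(P_n))$ bounded above and below by positive multiples of $\delta_n^k$ for large $k$. To compare it with the geometric argument, note that our $\delta_n$ is called $\delta_{n+2}$ in \cite{LS20}. The function $Q\mapsto g(Q-p_j)$ is a height for the exceptional curve over $p_j$ on the surface of Bedford--Kim and McMullen, and Proposition~\ref{prop:recurrence}(\ref{rec:shift}) reflects the fact that $F$ carries each of these curves to the next.
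\end{remark}

\end{document}
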